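# A short proof of Ciucu's fern theorem and of its full product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu showed that a hexagon with a central fern removed has a product formula for its number of lozenge tilings. His main theorem gives this number as an explicit multiple of the number for a two-lobed fern, and the two-lobe count is imported from earlier work. We prove both parts from scratch, for all parameters at once. The ratio follows from one identity for non-intersecting paths. The remaining factor is a multiple sum, which two reflections reduce to a single term. The only algebraic tools are the Vandermonde determinant and the Cauchy–Binet formula.

## 1. Statements

Put $H(n)=0!\,1!\cdots(n-1)!$, and let $1/n!=0$ for $n<0$. For a finite set $S\subset\mathbb Z$ and a function $f$, write
$$\Delta(S)=\prod_{t,t'\in S,\ t<t'}(t'-t),\qquad f(S)=\prod_{t\in S}f(t).$$

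Fix non-negative integers $x,y,z,a_1,\dots,a_k$, and set
$$o=a_1+a_3+\cdots,\qquad e=a_2+a_4+\cdots,\qquad m=o+e,\qquad A_j=a_1+\dots+a_j,$$
$$p=\Big\lfloor\frac{x+y}2\Big\rfloor,\quad p'=\Big\lceil\frac{x+y}2\Big\rceil,\quad q=\Big\lfloor\frac{x+z}2\Big\rfloor,\quad q'=\Big\lceil\frac{x+z}2\Big\rceil .$$

**The region.** On the triangular lattice, take the hexagon with sides $x+e$, $y+o$, $z+e$, $x+o$, $y+e$, $z+o$, clockwise from the top. Let $(i,j)$ be the point reached from its western vertex by $i$ unit steps southeast and $j$ unit steps northeast. The hexagon is then
$$0\le i\le x+y+m,\qquad 0\le j\le x+z+m,\qquad -(y+e)\le j-i\le z+o .$$

The *axis* is the horizontal line through $(p,q)$. The *fern* is a chain of triangles (*lobes*) of sides $a_1,\dots,a_k$, pointing alternately up and down, the first one up. Their horizontal sides lie consecutively on the axis, starting at $(p,q)$ and going right. Let $M(a_1,\dots,a_k)$ be the number of lozenge tilings of the hexagon with the fern removed.

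This is the region $FC_{x,y,z}(a_1,\dots,a_k)$ of [3]. Indeed, Ciucu's auxiliary hexagon has center $(\frac{x+y}2,\frac{x+z}2)$. Rounding both coordinates down either fixes this point or moves it half a unit west, southwest or northwest, and these are his four placements.

Label the unit edges of the axis by integers, so that edge $t$ has left end $(p+t,q+t)$. The fern occupies the edges $F=\{0,\dots,m-1\}$. Write $F=U\sqcup D$, where $U$ comes from the up-pointing lobes and $D$ from the down-pointing ones. The axis lies $r+o$ rows below the top side and $r'+e$ rows above the bottom side, where
$$r=p+q'-x,\qquad r'=p'+q-x .$$
The numbers $r,r'$ are $\lfloor\frac{y+z}2\rfloor$ and $\lceil\frac{y+z}2\rceil$ in some order.

As in [3], $s(b_1,\dots,b_l)$ is the number of tilings of a dented trapezoid. Its base consists of consecutive segments of lengths $b_1,\dots,b_l$, and its legs have length $b_1+b_3+\cdots$. The up-pointing unit triangles on the first, third, … segments are removed.

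**Theorem A** (Ciucu [3, Theorem 2.1]). *Let*
$$\Phi(t)=\frac{H(p+t)\,H(p'+m-t)}{H(q+t)\,H(q'+m-t)}.$$
*Then*
$$\frac{M(a_1,\dots,a_k)}{M(o,e)}=\frac{s(a_1,\dots,a_k)\,s(a_2,\dots,a_k)}{\Phi(o)}\prod_{\substack{1\le j\le k\\ j\text{ odd}}}\Phi(A_j)\prod_{\substack{1<j<k\\ j\text{ even}}}\frac1{\Phi(A_j)} .$$

If $y=z$, then $\Phi=1$ and the ratio does not depend on the size of the hexagon. Taking $x=y=z\to\infty$ gives Ciucu's dual of MacMahon's theorem [3, Theorem 1.1].

In [3] the first factor is printed as $s(a_1,\dots,a_{k-1})$. For even $k$ this equals $s(a_1,\dots,a_k)$, because of forced lozenges. For odd $k$ the printed formula must be read with a last lobe of size $0$ appended, as the case $k=3$ in [3, (1.6)] shows. Our form covers both parities.

The second theorem evaluates the number itself, and in particular the denominator $M(o,e)$. Define
$$[n]=\begin{cases}n,&n\text{ even},\\ n+m,&n\text{ odd},\end{cases}\qquad [n]!=[1][2]\cdots[n],\qquad P_m(x,y,z)=\prod_{i=0}^{x-1}\frac{[i]!\,[y+z+i]!}{[y+i]!\,[z+i]!}.$$
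Thus $P_0$ is MacMahon's product. Also put
$$\alpha(t)=\frac1{(p+t)!\,(q'+m-1-t)!},\qquad \beta(t)=\frac1{(q+t)!\,(p'+m-1-t)!}.$$

**Theorem B.** *With $\lambda=\lfloor\frac{x+y+z}2\rfloor$ and $\lambda'=\lceil\frac{x+y+z}2\rceil$,*
$$M(a_1,\dots,a_k)=P_m(x,y,z)\,\frac{H(r)H(r')H(\lambda+m)H(\lambda'+m)}{H(r+o)H(r'+e)H(\lambda)H(\lambda')}\;\Delta(U)\Delta(D)\,\alpha(D)\beta(U).$$

The case $m=0$ is MacMahon's theorem. The case $k=1$ counts the tilings of the cored hexagons of Ciucu, Eisenkölbl, Krattenthaler and Zare [4]. Neither result is used below.

## 2. Earlier proofs, and what is new

**The ratio.** Ciucu [3] proved Theorem A by Kuo condensation, with six recurrences. Lai and Rohatgi [10] generalized it to a shuffling theorem, also by condensation.

The simplest proof I know of is due to Byun [1, 2] and, independently for the shuffling theorem, Fulmek [7]. They fix the lozenges that straddle the axis and count the tilings of each half by the Cohn–Larsen–Propp formula for dented trapezoids [6]. The dependence on the straddling lozenges then cancels. The halves of a fern-cored hexagon are in general not trapezoids. So one replaces the lobes by unit dents, pads the halves with extra dents, and later divides out the padding. The padding depends on the position of the axis relative to the western and eastern vertices, which gives three cases in [1].

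**The count.** These arguments leave $M(o,e)$ undetermined. Ciucu takes it from the shamrock theorem of Ciucu and Krattenthaler [5], whose condensation proof verifies formulas of nearly a page each. Lai [9] counts a larger family of regions, again by condensation. The one-lobe case was proved in [4] by long determinant evaluations, and by Rosengren [11] using discrete Selberg sums and Askey–Wilson polynomials.

**This paper.** There are two simplifications.

1. Section 3 proves Theorem A with no padding, no case distinctions and no quoted enumeration. It keeps the cut-and-cancel idea of Byun and Fulmek, but records the $x$ paths that cross the axis instead of the straddling lozenges. The boundary and the lobes then impose no constraints on the paths. This step streamlines their argument and rests on the same principle.

2. Section 4 removes the dependence on [4, 5, 9, 11], which is by far the longest part of the known proofs of the product formula. We show that the sum left over from Section 3, suitably normalized, depends on $y$ and $z$ only through $y+z$. At $z=0$ it has a single term. No formula has to be guessed, and no hypergeometric summation is needed. To my knowledge this argument and the uniform formula of Theorem B are new.

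## 3. Proof of Theorem A

Let $b$ walkers start at $0,1,\dots,b-1$. At each step every walker adds $0$ or $1$ to its position, and no two walkers may occupy the same position. Let $N_n(S)$ be the number of ways for them to reach the $b$-element set $S$ in $n$ steps. The following formula is classical (see [8]; it is a dual form of the formula in [6]). We include a proof.

**Lemma 1.** *For every $b$-element set $S\subset\mathbb Z$,*
$$N_n(S)=\frac{H(n+b)}{H(n)}\,\Delta(S)\prod_{t\in S}\frac1{t!\,(n+b-1-t)!}.$$

*Proof.* For $n=0$, both sides equal $1$ if $S=\{0,\dots,b-1\}$ and $0$ otherwise.

Let $n\ge1$, $L=n+b-1$ and $S=\{t_1<\dots<t_b\}$. By induction, $N_n(S)$ is the sum of the formula for $N_{n-1}$ over the positions $(t_i-\varepsilon_i)_i$ with $\varepsilon\in\{0,1\}^b$. Positions with a collision may be included, since their Vandermonde product is zero. Write $\Delta$ as a Vandermonde determinant and use linearity in each row:
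$$N_n(S)=\frac{H(L)}{H(n-1)}\,\prod_{t\in S}\frac1{t!\,(L-t)!}\cdot\det\Big[(L-t_i)\,t_i^{\,j}+t_i\,(t_i-1)^j\Big]_{1\le i\le b,\ 0\le j<b}.$$
The entry in column $j$ is a polynomial in $t_i$ of degree $j$ with leading coefficient $L-j$. So the determinant equals $\Delta(S)\,L!/(n-1)!$, as required. ∎

Now put $\varphi(t)=\prod_{j\in F}|t-j|$ and
$$\tau(x,y,z)=\sum_{W\subset\mathbb Z,\ |W|=x}\Delta(W)^2\,\varphi(W)\,\alpha(W)\,\beta(W).\tag{1}$$
This sum has finitely many nonzero terms, and it depends on the fern only through its length $m$. It is positive, since no term is negative and the set
$$W_0=\{-\lfloor x/2\rfloor,\dots,-1\}\cup\{m,\dots,m+\lceil x/2\rceil-1\}$$
contributes a positive term.

**Lemma 2.** *We have*
$$M(a_1,\dots,a_k)=\frac{H(x+r+m)\,H(x+r'+m)}{H(r+o)\,H(r'+e)}\;\tau(x,y,z)\;\Delta(U)\Delta(D)\,\alpha(D)\beta(U).\tag{2}$$

*Proof.* We use the standard encoding of tilings by paths. The lozenges with horizontal sides link up along those sides into disjoint paths. Read downward, the paths start at the unit edges of the top side and of $U$, and end at those of the bottom side and of $D$. Conversely, each such family of disjoint paths inside the region comes from exactly one tiling, in which the unused horizontal edges are the short diagonals of the remaining lozenges. (Paths of length zero are allowed when the axis contains the top or bottom side.)

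The condition "inside the region" holds automatically. A downward step raises $i$ by one or lowers $j$ by one, so a path with both ends in the hexagon stays in it. A path that enters an up-pointing lobe cannot leave it before reaching its base, where it would collide with a path starting in $U$. The same argument, read upward, applies to the down-pointing lobes.

Of the $x+e$ paths from the top, $e$ end in $D$. The other $x$ cross the axis in a set $W$ disjoint from $F$. For fixed $W$, the parts above and below the axis are independent. Record each horizontal edge by its left end $(i,j)$.

- Above the axis, the coordinate $i$ gives $x+e$ walkers who make $r+o$ steps and end at $p+(D\cup W)$.
- Below the axis, read upward, the coordinate $j$ gives $x+o$ walkers who make $r'+e$ steps and end at $q+(U\cup W)$.

Let $C$ be the quotient of hyperfactorials in (2). Since $x+r=p+q'$ and $x+r'=p'+q$, Lemma 1 gives
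$$M(a_1,\dots,a_k)=C\sum_W\Delta(D\cup W)\,\Delta(U\cup W)\,\alpha(D\cup W)\,\beta(U\cup W).$$
Because $U\sqcup D=F$, we have
$$\Delta(D\cup W)\,\Delta(U\cup W)=\Delta(U)\Delta(D)\,\Delta(W)^2\,\varphi(W).$$
This proves (2), since sets $W$ that meet $F$ contribute zero to (1). ∎

*Proof of Theorem A.* For $t\in F$ we have $\beta(t)/\alpha(t)=\Phi(t+1)/\Phi(t)$. Telescoping along each up-pointing lobe gives
$$\alpha(D)\beta(U)=\alpha(F)\prod_{j\text{ odd}}\frac{\Phi(A_j)}{\Phi(A_{j-1})},\qquad A_0=0 .$$
Divide (2) by the same identity for the fern $(o,e)$. The factors $C$, $\tau$ and $\alpha(F)$ cancel, leaving
$$\frac{M(a_1,\dots,a_k)}{M(o,e)}=\frac{\Delta(U)\Delta(D)}{H(o)H(e)}\cdot\frac{\Phi(0)}{\Phi(o)}\prod_{j\text{ odd}}\frac{\Phi(A_j)}{\Phi(A_{j-1})}.$$

It remains to identify the first factor. The path encoding gives $s(a_1,\dots,a_k)=N_o(D)$. It also gives $s(a_2,\dots,a_k)=N_e(U)$, because the first $a_1$ walkers counted by $N_e(U)$ never move. Since $\prod_{t\in F}t!\,(m-1-t)!=H(m)^2$, Lemma 1 yields
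$$N_o(D)\,N_e(U)=\frac{\Delta(U)\Delta(D)}{H(o)H(e)}.\qquad∎$$

## 4. Proof of Theorem B

By (2), we only need to evaluate $\tau$. For $n,l\ge0$ define
$$f_n(t)=\frac1{(\lceil n/2\rceil+t)!\,(\lfloor n/2\rfloor+m-t)!},\qquad G(n,l)=\sum_{t\in\mathbb Z}\varphi(t)\,f_n(t)\,f_l(t).$$
For $n\ge1$ and every integer $t$,
$$f_{n-1}(t)=f_n(t)\cdot\begin{cases}\frac{[n]}2+\big(t-\frac{m-1}2\big),&n\text{ odd},\\[3pt] \frac{[n]}2-(t-m),&n\text{ even}.\end{cases}\tag{3}$$

**Lemma 3.** *The number $[n]!\,[l]!\,G(n,l)$ depends on $n$ and $l$ only through $n+l$.*

*Proof.* If $n$ and $l$ are both odd, the reflection $t\mapsto m-1-t$ preserves $f_nf_l$ and changes the sign of $(t-\frac{m-1}2)\varphi(t)$.

If both are even, the reflection $t\mapsto m-t$ preserves $f_nf_l$ and changes the sign of $(t-m)\varphi(t)$. Indeed, this last function has absolute value $\prod_{j=0}^m|t-j|$. It is negative for $t<0$, zero for $0\le t\le m$, and positive for $t>m$.

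Multiply (3) by $\varphi f_l$ and sum over $t$. In both cases the antisymmetric term sums to zero, so
$$G(n-1,l)=\tfrac{[n]}2\,G(n,l)\qquad\text{if } n\ge 1\text{ and } n\equiv l \pmod 2 .$$
Hence the symmetric function $g(n,l)=2^{-n-l}\,[n]!\,[l]!\,G(n,l)$ is unchanged when one of two arguments of equal parity is lowered by one. It follows that $g(n+1,l)=g(n,l+1)$ for all $n,l\ge0$: both sides equal $g(n+1,l+1)$ if $n\equiv l$, and both equal $g(n,l)$ otherwise. ∎

**Reduction to $z=0$.** We claim that
$$\tau(x,y,z)=P_m(x,y,z)\,\tau(x,y+z,0).\tag{4}$$
This is trivial for $x=0$, so let $x\ge1$. Pairing the four factorials in $\alpha\beta$ the other way gives
$$\alpha\beta=f_{x+y-1}\,f_{x+z-1}.$$
By (3), for $0\le i<x$ the function $f_{y+i}$ is $f_{x+y-1}$ times a polynomial of degree $x-1-i$ with leading coefficient $\pm1$. So for an $x$-element set $W$, listed in increasing order,
$$\det\big[f_{y+i}(t)\big]_{0\le i<x,\ t\in W}=\pm\,\Delta(W)\,f_{x+y-1}(W),$$
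with a sign independent of $W$. The same holds with $z$ in place of $y$. By the Cauchy–Binet formula, (1) therefore equals $\pm\det[G(y+i,z+j)]_{0\le i,j<x}$. Rescaling rows and columns gives
$$\tau(x,y,z)\prod_{i=0}^{x-1}[y+i]!\,[z+i]!=\Big|\det\Big([y+i]!\,[z+j]!\,G(y+i,z+j)\Big)_{0\le i,j<x}\Big| .$$
By Lemma 3, no entry of this matrix changes when $(y,z)$ is replaced by $(y+z,0)$. This proves (4).

**The single term.** Put $\xi=\lfloor x/2\rfloor$ and $\xi'=\lceil x/2\rceil$. For the triple $(x,y+z,0)$, the parameters $p,p',q,q'$ become $\lambda,\lambda',\xi,\xi'$. The weight $\varphi\alpha\beta$ of a point $t$ in (1) is then
$$\frac{\varphi(t)}{(\xi+t)!\,(\xi'+m-1-t)!}\cdot h(t),\qquad\text{where } h(t)=\frac1{(\lambda+t)!\,(\lambda'+m-1-t)!}.$$
It vanishes on $F$ and outside the interval $I=\{-\xi,\dots,\xi'+m-1\}$. The set $I\setminus F=W_0$ has exactly $x$ elements, so only $W=W_0$ contributes. For $t\in W_0$,
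$$(\xi+t)!\,(\xi'+m-1-t)!=\prod_{t'\in I\setminus\{t\}}|t-t'|=\varphi(t)\prod_{t'\in W_0\setminus\{t\}}|t-t'| .$$
These factorials therefore cancel $\Delta(W_0)^2\varphi(W_0)$ exactly, and $\tau(x,y+z,0)=h(W_0)=h(I)/h(F)$.

As $t$ runs over $I$, the arguments of the two factorials in $h$ each run over $x+m$ consecutive integers, with least values $\lambda-\xi$ and $\lambda'-\xi'$. These two values are $\lfloor\frac{y+z}2\rfloor$ and $\lceil\frac{y+z}2\rceil$ in some order, so they are $r$ and $r'$ in some order. Hence
$$\tau(x,y+z,0)=\frac{H(r)\,H(r')}{H(x+r+m)\,H(x+r'+m)}\cdot\frac{H(\lambda+m)\,H(\lambda'+m)}{H(\lambda)\,H(\lambda')}.\tag{5}$$
Substituting (4) and (5) into (2) proves Theorem B. ∎
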